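# Sharp long time error bounds of finite difference time domain methods for the nonlinear Klein–Gordon equation with weak nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time scale on which finite difference time domain (FDTD) methods can resolve the Klein–Gordon equation with a cubic nonlinearity of strength $\varepsilon^2$. In one dimension we prove the error bound $C(h^2+\tau^2)(1+t)e^{C\varepsilon^3t}$ for four standard methods. It holds for every $0<\varepsilon\le1$ and for as long as it is small, and it requires only $H^4\times H^3$ initial data. Hence the meshing strategy $h,\tau=O(\varepsilon^{\beta/2})$ is sufficient up to time $\varepsilon^{-\beta}$ for $0\le\beta\le3$, whereas earlier results cover $\beta\le2$. A matching lower bound shows that this strategy is necessary. The range $\beta\le3$ is optimal: for one smooth datum independent of $\varepsilon$, all four methods make errors of order one shortly after time $\varepsilon^{-3}$, on meshes as fine as any power of $\varepsilon$. In two and three dimensions, no method that samples the data on the grid has a polynomial meshing strategy, uniform over bounded sets of data, for any $\beta>2$.

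## 1. Introduction

This paper concerns the nonlinear Klein–Gordon equation (NKGE) on a rectangular torus $\mathbb T^d$, $d=1,2,3$,
$$\partial_{tt}u-\Delta u+u+\varepsilon^2u^3=0,\qquad u(\cdot,0)=\phi,\quad \partial_tu(\cdot,0)=\gamma. \tag{1.1}$$
The functions $u,\phi,\gamma$ are real and $0<\varepsilon\le1$. The energy
$$\int_{\mathbb T^d}\Big(|\partial_tu|^2+|\nabla u|^2+u^2+\frac{\varepsilon^2}{2}u^4\Big)dx$$
is conserved. The function $\varepsilon u$ solves the equation with unit nonlinearity and data of size $\varepsilon$, so our results also apply to that problem.

On the analytical side, smooth solutions stay bounded for times of order $\varepsilon^{-2}$ at least, and longer under nonresonance conditions [9]. In one dimension the Birkhoff normal form of order four is integrable [6, 17]. Normal forms in the energy space are developed in [5].

On the numerical side, Bao, Feng and Yi [4] analyzed four FDTD methods with mesh size $h$ and time step $\tau$. They assumed that the derivatives of $u$ of order at most four are bounded up to time $T_0\varepsilon^{-2}$, and proved that
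$$\text{error}\lesssim(h^2+\tau^2)\,\varepsilon^{-\beta},\qquad t\le T_0\varepsilon^{-\beta},\quad 0\le\beta\le2. \tag{1.2}$$
They tested its sharpness numerically. Later work treated compact differences [12], exponential integrators [14] and time splitting [3, 2], for which the error is $O(h^m+\varepsilon^2\tau^2)$. All of these bounds stop at time $O(\varepsilon^{-2})$. Near-conservation of actions by numerical methods is known over much longer times under nonresonance conditions [8, 11, 1], but it does not control the error of the trajectory. For the cubic Schrödinger equation, the growth in time of the splitting error is studied in [13].

Our aim is to find the exact range of $\beta$ in (1.2). For $d=1$ and every period we prove
$$\text{error}\lesssim(h^2+\tau^2)(1+t)\,e^{C\varepsilon^3t},$$
with no assumption on the solution beyond the regularity of its data. Thus (1.2) holds for $\beta\le3$. We show that it is attained in this range and that it fails for every $\beta>3$. For $d=2,3$ we show that no such bound holds uniformly in the data for $\beta>2$. As a by-product we obtain the corresponding results for an oscillatory NKGE.

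The upper bound rests on the mechanism behind linear error growth for near-integrable ordinary differential equations [16, Ch. X]: the discretization disturbs phases much more than actions. We combine it with a quartic normal form that is bounded in the energy space, and with a frequency splitting related to that of [2]. The failure for $\beta>3$ comes from a six-wave resonance of the modes $\pm1,\pm2$. Grébert and Thomann [15] used this resonance for the quintic Schrödinger equation. The computation of its coefficient is an instance of a tree-level identity familiar from the sinh-Gordon model [10]. Choi [7] used modulational instability in a similar spirit to exclude polynomial error bounds for Schrödinger lattices.

Section 2 presents the methods and puts them in one-step form. Section 3 states the results and proves the upper bound. Section 4 proves sharpness, Section 5 treats the oscillatory NKGE, and Section 6 concludes. We write $p\lesssim q$ or $p=O(q)$ if $|p|\le Cq$ with $C$ independent of $h,\tau,\varepsilon$ and time, and $p\asymp q$ if also $q\lesssim p$.

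## 2. FDTD methods and their analysis

Except in Theorem 3.4 and Section 4.4 we take $d=1$, with periodic boundary conditions on $(a,b)$. Put $L=b-a$ and $\kappa=2\pi/L$.

### 2.1. FDTD methods

Let $h=L/M$, $x_j=a+jh$, $t_n=n\tau$ and
$$\delta=h^2+\tau^2.$$
The forward difference $\delta_x^+$, the centered second differences $\delta_x^2,\delta_t^2$, and the norm $\|u\|_{l^2}^2=h\sum_{j=0}^{M-1}|u_j|^2$ are the usual ones. With $[\![u]\!]^n=\frac12(u^{n+1}+u^{n-1})$ and $G(v,w)=\frac14(v+w)(v^2+w^2)$, the Crank–Nicolson, semi-implicit and leap-frog methods of [4] read, for $n\ge1$,
$$\begin{aligned}
&\text{CNFD:}&&\delta_t^2u^n-\delta_x^2[\![u]\!]^n+[\![u]\!]^n+\varepsilon^2G(u^{n+1},u^{n-1})=0,\\
&\text{SIFD1:}&&\delta_t^2u^n-\delta_x^2u^n+[\![u]\!]^n+\varepsilon^2G(u^{n+1},u^{n-1})=0,\\
&\text{SIFD2:}&&\delta_t^2u^n-\delta_x^2[\![u]\!]^n+[\![u]\!]^n+\varepsilon^2(u^n)^3=0,\\
&\text{LFFD:}&&\delta_t^2u^n-\delta_x^2u^n+u^n+\varepsilon^2(u^n)^3=0.
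\end{aligned} \tag{2.1}$$
They are started on the grid by
$$u^0=\phi,\qquad u^1=\phi+\tau\gamma+\tfrac{\tau^2}{2}\big(\delta_x^2\phi-\phi-\varepsilon^2\phi^3\big). \tag{2.2}$$

Since $G$ is nondecreasing in its first argument, each step minimizes a strictly convex coercive function and is uniquely solvable (cf. [4, Lemma 2.3]). For SIFD1 and LFFD we always assume $\tau\le\theta_0h$ with a fixed $\theta_0<1$. For CNFD and SIFD2 no relation between $\tau$ and $h$ is needed. Throughout, $\delta$ is small.

### 2.2. A one-step formulation

Write $f=\sum_kf_ke^{i\mu_kx}$ with $\mu_k=\kappa k$. Let $\Lambda$ be the multiplier with symbol $\omega_k=(1+\mu_k^2)^{1/2}$, and let $\|f\|_s^2=\sum\omega_k^{2s}|f_k|^2$. For $y=u+i\Lambda^{-1}\partial_tu$, equation (1.1) becomes
$$i\dot y=\Lambda y+\varepsilon^2F(y),\qquad F(y)=\Lambda^{-1}(\operatorname{Re}y)^3. \tag{2.3}$$
By energy conservation its flow $\Phi_t$ is global, and $\|\Phi_ty\|_1$ is bounded in terms of $\|y\|_1$.

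Let $I_M$ be trigonometric interpolation on the grid. For even $M$ the top mode is $\cos\mu_{M/2}(x-a)$. We identify grid functions with their interpolants, and we multiply functions pointwise on the circle. Note that $\|f\|_{l^2}\asymp\|I_Mf\|_0$ and $\|f\|_{l^2}+\|\delta_x^+f\|_{l^2}\lesssim\|f\|_1$.

Call a weight $\varrho>0$ on $[1,\infty)$ *admissible* if $\varrho(\xi)/\xi$ is nondecreasing and $\varrho(\xi)/\xi^s$ is nonincreasing for some $s$. Put $\|f\|_\varrho=\|\varrho(\Lambda)f\|_0$. Young's inequality and the aliasing formula give, with constants depending on $s$,
$$\|fg\|_\varrho\lesssim\|f\|_\varrho\|g\|_1+\|f\|_1\|g\|_\varrho,\qquad\|I_Mf\|_\varrho\lesssim\|f\|_\varrho. \tag{2.4}$$
Also $\|f-I_Mf\|_r\lesssim h^{s-r}\|f\|_s$ for $0\le r\le s$ and $s\ge1$.

We write $\|\cdot\|_*$ for the norm with the admissible weight $\xi^4/(1+\delta\xi^2)$. It satisfies
$$\|f\|_2\lesssim\|f\|_*\le\|f\|_4,\qquad\|\min(\delta\Lambda^2,1)f\|_2+\|f-I_Mf\|_1\lesssim\delta\|f\|_*. \tag{2.5}$$
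For the last term, note that $I_M$ reproduces the modes $|k|<M/2$, and that $\delta\omega_k^2\ge1$ for the others.

Each method in (2.1) has the form
$$(1+\tau^2\vartheta)\delta_t^2u^n+\lambda^2u^n+\varepsilon^2I_Mf^n=0,\qquad\lambda_k^2=1+4h^{-2}\sin^2(\mu_kh/2).$$
Here $f^n$ is $G(u^{n+1},u^{n-1})$ or $(u^n)^3$. The symbol $\vartheta_k$ is $\lambda_k^2/2$ for CNFD and SIFD2, $1/2$ for SIFD1, and $0$ for LFFD. For $|k|\le M/2$ define $\nu_k\in(0,\pi/\tau)$ and $m_k$ by
$$\sin^2\frac{\tau\nu_k}{2}=\frac{\tau^2\lambda_k^2}{4(1+\tau^2\vartheta_k)},\qquad m_k=\frac{\tau}{(1+\tau^2\vartheta_k)\sin\tau\nu_k}=\frac{1}{\lambda_k\sqrt{1+\tau^2\vartheta_k-\tau^2\lambda_k^2/4}}. \tag{2.6}$$
For $|k|>M/2$ put $\nu_k=\omega_k$ and $m_k=1/\omega_k$.

The radicand in (2.6) is bounded below, and $\lambda_k\asymp\omega_k$. Hence $\nu_k\lesssim\omega_k$, $m_k\lesssim1/\omega_k$ and $\tau\vartheta_km_k\lesssim1$. Taylor expansion for small $\delta\omega_k^2$ then gives
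$$\omega_k^{-1}|\nu_k-\omega_k|+\omega_k|m_k-\omega_k^{-1}|\lesssim\min(\delta\omega_k^2,1). \tag{2.7}$$

For $n\ge1$ set $v^n=i(\sin\tau\nu)^{-1}(e^{-i\tau\nu}u^n-u^{n-1})$. Then $u^n=\operatorname{Re}v^n$ and $u^{n-1}=\operatorname{Re}(e^{i\tau\nu}v^n)$, and the method is equivalent to
$$v^{n+1}=e^{-i\tau\nu}\big(v^n-i\tau\varepsilon^2mI_Mf^n\big). \tag{2.8}$$
With $\tilde m=(1+\tau^2\vartheta)m$, the starting step (2.2) gives $v^1=e^{-i\tau\nu}z^0$, where
$$z^0=I_M\phi+i\tilde mI_M\big(\gamma-\tfrac{\tau\varepsilon^2}{2}\phi^3\big)-\tfrac i2\tau^3\lambda^2\vartheta m\,I_M\phi. \tag{2.9}$$

Finally put $y^0=z^0+\frac{i\tau\varepsilon^2}{2}F(z^0)$ and $g^0=0$. For $n\ge1$ put
$$y^n=v^n-\tfrac{i\tau\varepsilon^2}{2}F(v^n),\qquad g^n=mI_Mf^n-F(v^n).$$
Since $F$ is real valued, $\operatorname{Re}y^n=u^n$, and for all $n\ge0$
$$y^{n+1}=e^{-i\tau\nu}\Big(y^n-\tfrac{i\tau\varepsilon^2}{2}F(y^n)-i\tau\varepsilon^2g^n\Big)-\tfrac{i\tau\varepsilon^2}{2}F(y^{n+1}). \tag{2.10}$$

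**Lemma 2.1.** (i) Let $n\ge1$ and $\|v^n\|_1\le K$, and let $\varrho$ be admissible. If $\tau$ is small, depending on $K$ and $s$, then $\|y^n\|_\varrho\asymp\|v^n\|_\varrho$ and
$$\|v^{n+1}\|_\varrho+\|f^n\|_\varrho+\|\Lambda g^n\|_\varrho\lesssim\|v^n\|_\varrho,\qquad\|g^n\|_2\lesssim\delta(1+\|v^n\|_*)^2.$$

(ii) If $\|\phi\|_4+\|\gamma\|_3\lesssim1$, then $\|y^0\|_*\lesssim1$ and $\|y^0-y(0)\|_1\lesssim\delta$.

*Proof.* (i) For CNFD and SIFD1, the real part of (2.8) is a fixed point equation for $u^{n+1}$. It is a contraction on the $H^1$ ball of radius $K+1$, so by uniqueness $u^{n+1}$ lies in that ball. In all cases (2.4) gives $\|f^n\|_\varrho\lesssim\|v^n\|_\varrho+\|v^{n+1}\|_\varrho$. The last term is absorbed in (2.8), and the estimates in $\|\cdot\|_\varrho$ follow.

Next,
$$g^n=mI_M\big(f^n-(u^n)^3\big)+m(I_M-1)(u^n)^3+(m-\Lambda^{-1})(u^n)^3.$$
By (2.5) and (2.7), the last two terms are $O(\delta\|v^n\|_*)$ in $H^2$. For the first, write $G(u^{n+1},u^{n-1})=A(A^2+D^2)$ with $A=[\![u]\!]^n$ and $D=\frac12(u^{n+1}-u^{n-1})$. By (2.8), up to $O(\tau^2)$ in $H^1$,
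$$A-u^n=(\cos\tau\nu-1)u^n,\qquad D=\sin(\tau\nu)\operatorname{Im}v^n.$$
Thus $\|A-u^n\|_1+\|D\|_1^2\lesssim\delta(1+\|v^n\|_*)^2$, which proves (i).

(ii) We have
$$\tilde m_k\lesssim\omega_k^{-1}(1+\delta\omega_k^2),\qquad|\tilde m_k-\omega_k^{-1}|\lesssim\delta\omega_k,\qquad\tau^3\lambda_k^2\vartheta_km_k\lesssim\delta\omega_k^2.$$
Insert these in (2.9). They give $\|z^0\|_*\lesssim1$ and $z^0=y(0)-\frac{i\tau\varepsilon^2}{2}F(y(0))+O(\delta)$ in $H^1$. ∎

## 3. Error estimates

### 3.1. Main results

Let $e^n_j=u(x_j,t_n)-u^n_j$ and $M_0=\sup_t\|u(\cdot,t)\|_{L^\infty}$. Theorems 3.1–3.3 hold for each of the four methods.

**Theorem 3.1.** For every $K_0>0$ there are $C_0,c_0>0$, depending only on $K_0$, $L$ and $\theta_0$, with the following property. Let $\|\phi\|_4+\|\gamma\|_3\le K_0$ and $0<\varepsilon\le1$. If
$$\mathcal B_n:=(h^2+\tau^2)(1+t_n)\,e^{C_0\varepsilon^3t_n}\le c_0,$$
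then
$$\|e^n\|_{l^2}+\|\delta_x^+e^n\|_{l^2}\le C_0\mathcal B_n,\qquad\|u^n\|_{l^\infty}\le1+M_0.$$

In particular, given $T_0>0$ there are $h_0,\tau_0>0$ such that, for $0\le\beta\le3$, $h\le h_0\varepsilon^{\beta/2}$ and $\tau\le\tau_0\varepsilon^{\beta/2}$,
$$\|e^n\|_{l^2}+\|\delta_x^+e^n\|_{l^2}\lesssim h^2\varepsilon^{-\beta}+\tau^2\varepsilon^{-\beta},\qquad t_n\le T_0\varepsilon^{-\beta}. \tag{3.1}$$
Our hypothesis on the data follows from the assumption of [4] at $t=0$.

The next result shows that (3.1) is attained.

**Theorem 3.2.** Let $(\phi,\gamma)\in H^4\times H^3$, and suppose that $(\phi_k,\gamma_k)\ne0$ for at least two values of $|k|$. There are $c,C>0$ such that, for $\varepsilon,h,\tau\le c$ and $C\le T\le\varepsilon^{-3}$,
$$\max_{t_n\le T}\|e^n\|_{l^2}\ge c\min\{1,(h^2+\tau^2)T\}.$$

The range of $\beta$ in (3.1) cannot be enlarged.

**Theorem 3.3.** There are $\phi,\gamma\in C^\infty$, a constant $c>0$ and mesh sizes $h_l\to0$, all independent of $\varepsilon$, with the following property. If $h=h_l$, $\tau\le h/2$ and $h^{1/32}\le\varepsilon\le|\ln h|^{-3}$, then
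$$\|e^n\|_{l^2}\ge c\qquad\text{for some }t_n\le\varepsilon^{-3}|\ln h|^2.$$

Take $\varepsilon=h_l^{1/A}$ with $A\ge32$. Then for every $\beta>3$ the error on $[0,\varepsilon^{-\beta}]$ does not tend to zero, although $h=\varepsilon^A$. This is not caused by a loss of regularity: by Lemma 3.6, the solution is bounded in every $H^s$ up to time $\varepsilon^{-4}$.

The last result applies to every method that uses only the grid values of the data.

**Theorem 3.4.** Let $d\in\{1,2,3\}$ and $s\ge4$, and put $\beta_1=3$, $\beta_2=\beta_3=2$. There are $c,C>0$ such that the following holds for $M\ge C$, $\tau\le c$ and $\varepsilon\le c/\ln M$. There are two smooth data with $\|\phi\|_s+\|\gamma\|_s\le C$ that agree on the grid with $M$ points in each direction, and whose exact solutions differ by at least $c$ in $l^2$ at some time
$$t_n\le C\varepsilon^{-\beta_d}\ln(M/\varepsilon).$$

Let $\beta_d<\beta\le\beta_d+1$ and let $\varepsilon$ be small. Then accuracy on $[0,\varepsilon^{-\beta}]$, uniformly over bounded sets of data, requires $h\le\exp(-c\varepsilon^{\beta_d-\beta})$. For $d=1$, Theorem 3.1 shows that $h,\tau\le\exp(-C\varepsilon^{3-\beta})$ suffices. So the factor $e^{C_0\varepsilon^3t}$ is sharp up to time $\varepsilon^{-4}$, apart from the value of $C_0$.

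### 3.2. Normal form and stability of the exact flow

Write $y_l^+=y_l$ and $y_l^-=\overline{y_l}$. Then
$$F_k(y)=\frac1{8\omega_k}\sum y_{k_1}^{\sigma_1}y_{k_2}^{\sigma_2}y_{k_3}^{\sigma_3},$$
where the sum is over signs and indices with $\sum\sigma_ik_i=k$. Call a term *trivial* if it has exactly one minus sign, and the index carrying that sign equals one of the other two. The trivial terms add up to $V_k(y)y_k$, where
$$V_k(y)=\frac{3}{8\omega_k}\big(2\|y\|_0^2-|y_k|^2\big).$$
Let $V(y)$ be the real multiplier with this symbol, and define
$$B_k(y)=\frac1{8\omega_k}\sum_{\text{nontrivial}}\frac{y_{k_1}^{\sigma_1}y_{k_2}^{\sigma_2}y_{k_3}^{\sigma_3}}{\Delta},\qquad\Delta=\omega_k-\sum_i\sigma_i\omega_{k_i}.$$
We also write $B(f_1,f_2,f_3)$ for the associated real trilinear map.

**Lemma 3.5.** The divisors $\Delta$ do not vanish. For admissible $\varrho$,
$$\|B(f_1,f_2,f_3)\|_\varrho\lesssim\sum_i\|f_i\|_\varrho\prod_{j\ne i}\|f_j\|_1, \tag{3.2}$$
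$$\|\Lambda B(y)\|_\varrho\lesssim\|y\|_\varrho\|y\|_2^2,\qquad\|B(f_1,f_2,f_3)\|_2\lesssim\|f_1\|_1\|f_2\|_2\|f_3\|_2. \tag{3.3}$$

*Proof.* Let $n_1\ge n_2\ge n_3$ be the numbers $\omega_{k_i}$ in decreasing order. If there is no plus sign, then $\Delta\ge4$.

If there are one or three plus signs, then $\pm\Delta=\omega_{l_1}+\omega_{l_2}+\omega_{l_3}-\omega_{l_0}$. Here $(l_0,\dots,l_3)$ is a rearrangement of $(k,k_1,k_2,k_3)$ with $l_0=\pm l_1\pm l_2\pm l_3$. Since $\sqrt{1+\xi^2}$ is 1-Lipschitz,
$$|\Delta|\ge\omega_{l_i}-|\mu_{l_i}|\ge\frac1{2\omega_{l_i}},\qquad i=1,2,3.$$
At least two of these three indices are among $k_1,k_2,k_3$, so $1/|\Delta|\le2n_2$.

If there are two plus signs, say $k=k_1+k_2-k_3$, then $p=k_1-k_3$ and $q=k_2-k_3$ are nonzero, and
$$\Delta=\int_0^{\kappa p}\!\!\int_0^{\kappa q}\big(1+(\mu_{k_3}+\xi+\xi')^2\big)^{-3/2}\,d\xi'\,d\xi.$$
The integrand is positive and equals $n_3^{-3}$ at one corner. Keep only the rectangle at that corner with sides $\min(\kappa|p|,n_3)$ and $\min(\kappa|q|,n_3)$. There the integrand is at least $(3n_3)^{-3}$, so
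$$1/|\Delta|\lesssim n_3(1+n_3/|p|)(1+n_3/|q|).$$

Put $\mathcal K=(n_2n_3)^{-1}+|pq|^{-1}$, where the second term is present only in the last case. Since $1\le|p|,|q|\lesssim n_1$, we obtain in all cases
$$1/|\Delta|\lesssim n_1n_2n_3\,\mathcal K\qquad\text{and}\qquad1/|\Delta|\lesssim n_2^2n_3^2\,\mathcal K.$$

The form $\sum\mathcal K\,a_kb_{k_1}c_{k_2}d_{k_3}$ is bounded on $(\ell^2)^4$. To see this, apply the Cauchy–Schwarz inequality. Group $|pq|^{-1}$ with $d_{k_3}$, and group $(n_2n_3)^{-1}$ with the factor whose index gives $n_1$. In each case the other three factors have independent indices.

Finally, $\omega_k\le3n_1$, so $\varrho(\omega_k)/\omega_k\lesssim\varrho(n_1)/n_1$. The first bound on $1/|\Delta|$ now gives (3.2). The second gives (3.3), since $n_1n_2^2n_3^2\le\omega_{k_1}\omega_{k_2}^2\omega_{k_3}^2$. ∎

Let $W(y)=y+\varepsilon^2B(y)$ and $Q(y)=iDB(y)[-iF(y)]$. By construction,
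$$iDB(y)[-i\Lambda y]=\Lambda B(y)-F(y)+V(y)y.$$
Hence along a solution of (2.3) the function $w=W(y)$ satisfies
$$i\dot w=\Lambda w+\varepsilon^2V(y)y+\varepsilon^4Q(y). \tag{3.4}$$

Fix a ball $\|y\|_1\le K$ and a bound on the exponent $s$ of the weights. By (3.2) there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and on this ball, $\varepsilon^2B$ is $\frac12$-Lipschitz in $H^1$ and $\|\varepsilon^2B(y)\|_\varrho\le\frac12\|y\|_\varrho$. For $\varepsilon>\varepsilon_0$ we replace $B$ by $0$, so that $W$ is the identity.

To compare two states $y,\tilde y$ with images $w,\tilde w$, we use the distances
$$\mathsf D=\|w-\tilde w\|_1,\qquad\mathsf A=\sum_k\big||w_k|^2-|\tilde w_k|^2\big|,\qquad\mathsf N=\mathsf D+\varepsilon^{-1}\mathsf A.$$
Note that $\mathsf D\asymp\|y-\tilde y\|_1$ and $\mathsf A\lesssim\mathsf D$.

**Lemma 3.6.** Let $0<\varepsilon\le1$. Along solutions of (2.3) in the ball,
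$$i\dot w=\big(\Lambda+\varepsilon^2V(w)\big)w+\varepsilon^4R(y), \tag{3.5}$$
where $R$ is Lipschitz in $H^1$ and $\|R(y)\|_\varrho\lesssim\|y\|_\varrho$, uniformly in $\varepsilon$. In particular, $\|y(t)\|_\varrho\lesssim e^{C\varepsilon^4t}\|y(0)\|_\varrho$. For two such solutions,
$$\dot{\mathsf D}\le C\varepsilon^3\mathsf N,\qquad\dot{\mathsf N}\le C\varepsilon^3\mathsf N. \tag{3.6}$$

*Proof.* For $\varepsilon\le\varepsilon_0$ take $R=Q+\varepsilon^{-2}(V(y)y-V(w)w)$. This is a polynomial in $y$ and $\varepsilon^2$, and (2.4) and (3.2) give the stated bounds. For $\varepsilon>\varepsilon_0$ take $R=\varepsilon^{-2}(F(y)-V(y)y)$. The growth bound follows because $\Lambda+\varepsilon^2V(w)$ is real and diagonal.

By (3.5), $\frac d{dt}|w_k|^2=2\varepsilon^4\operatorname{Im}(\overline{w_k}R_k(y))$. Therefore $\dot{\mathsf A}\le C\varepsilon^4\mathsf D$. Moreover,
$$i\partial_t(w-\tilde w)=\big(\Lambda+\varepsilon^2V(w)\big)(w-\tilde w)+\varepsilon^2\big(V(w)-V(\tilde w)\big)\tilde w+\varepsilon^4\big(R(y)-R(\tilde y)\big),$$
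and $|V_k(w)-V_k(\tilde w)|\lesssim\mathsf A$. Thus $\dot{\mathsf D}\le C(\varepsilon^2\mathsf A+\varepsilon^4\mathsf D)$, and (3.6) follows. ∎

### 3.3. The proof of Theorem 3.1

Choose $K_1$ with $\|y(t)\|_1\le K_1-1$ for all $t$. Choose $K$ so that $\|y^n\|_1\le K_1$ implies that $y^{n+1}$ and all $\Phi_ty^n$ lie in the ball of radius $K$.

Let $E=e^{-i\tau(\nu-\Lambda)}$. By (2.5) and (2.7),
$$\|(E-1)f\|_1\lesssim\tau\delta\|f\|_*,\qquad\|(E-1)f\|_2\lesssim\tau\delta\|\Lambda f\|_*. \tag{3.7}$$
The next lemma says that, to leading order, the local error only rotates the Fourier coefficients.

**Lemma 3.7.** Let $\|y^n\|_1\le K_1$, $Y=1+\|y^n\|_*$ and $\tilde y=\Phi_\tau y^n$. Then
$$\|y^{n+1}-\tilde y\|_1\lesssim\tau\delta Y^3,\qquad\|W(y^{n+1})-EW(\tilde y)\|_2\lesssim\tau\varepsilon^2\delta Y^5.$$

*Proof.* Apply the trapezoidal rule to $\psi(t)=e^{it\Lambda}F(\Phi_ty^n)$ in Duhamel's formula. This gives
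$$\tilde y=e^{-i\tau\Lambda}\Big(y^n-\tfrac{i\tau\varepsilon^2}{2}F(y^n)\Big)-\tfrac{i\tau\varepsilon^2}{2}F(\tilde y)+\tau\varepsilon^2r.$$

To bound $r$, split $y^n=y'+y''$, where $y'$ contains the modes with $\delta\omega_k^2\le1$. Then $\|y'\|_4\le2Y$ and $\|y''\|_2\le2\delta Y$. Replacing $y^n$ by $y'$ changes $\psi$ by $O(\delta Y)$ in $H^2$. For the solution $u$ issued from $y'$,
$$\|\ddot\psi\|_2\lesssim\|u^3\|_3+\|\partial_t(u^3)\|_2+\|\partial_{tt}(u^3)\|_1\lesssim Y^3.$$
Hence $\|r\|_2\lesssim\delta Y^3$.

Comparing with (2.10), we find
$$y^{n+1}-E\tilde y=-\tau\varepsilon^2\Big(ie^{-i\tau\nu}g^n+Er+\tfrac i2\big(F(y^{n+1})-F(\tilde y)\big)+\tfrac i2(1-E)F(\tilde y)\Big).$$
By Lemma 2.1 and (3.7), the $H^2$ norm of the right-hand side is $O\big(\tau\varepsilon^2(\delta Y^3+\|y^{n+1}-\tilde y\|_1)\big)$. Also $\|(E-1)\tilde y\|_1\lesssim\tau\delta Y$. For small $\tau$ we obtain the first claim, together with $\|y^{n+1}-E\tilde y\|_2\lesssim\tau\varepsilon^2\delta Y^3$.

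Finally,
$$W(y^{n+1})-EW(\tilde y)=y^{n+1}-E\tilde y+\varepsilon^2\big(B(y^{n+1})-B(\tilde y)\big)+\varepsilon^2(1-E)B(\tilde y).$$
The second claim follows from (3.3) and (3.7). ∎

*Proof of Theorem 3.1.* Let $P$ be the projection on the modes with $\omega_k\le\delta^{-1/3}$, and set
$$Y_n=1+\|PW(y^n)\|_*+\|(1-P)y^n\|_*.$$
On the ball of radius $K$ we have $Y_n\asymp1+\|y^n\|_*$. By Lemma 2.1, $Y_0\le Y_*$ for a constant $Y_*$.

Suppose that $\|y^n\|_1\le K_1$. For the low modes use (3.5), Lemma 3.7 and $\|Pf\|_*\le\delta^{-2/3}\|f\|_2$. For the high modes use (2.10) and $\|(1-P)f\|_*\le\delta^{1/3}\|\Lambda f\|_*$. Together these give
$$Y_{n+1}\le(1+C_1\tau\varepsilon^4)Y_n+C_1\tau\varepsilon^2\delta^{1/3}Y_n^5. \tag{3.8}$$

We prove by induction that, as long as $\mathcal B_n\le c_0$,
$$\|y^n\|_1\le K_1,\qquad Y_n\le2Y_*e^{C_1\varepsilon^3t_n}. \tag{3.9}$$
This is clear for $n=0$. Assume it for all indices less than $n$. If $C_0\ge15C_1+2$, then
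$$\varepsilon^2\delta^{1/3}t_ne^{5C_1\varepsilon^3t_n}=\big((\varepsilon^3t_n)^2\,\delta t_n\,e^{15C_1\varepsilon^3t_n}\big)^{1/3}\le c_0^{1/3}.$$
Summing (3.8) therefore gives the second bound in (3.9) when $c_0$ is small.

Let $\mathsf D_l$ and $\mathsf N_l$ be the distances between $y^l$ and $y(t_l)$. The operator $E$ does not change the moduli of Fourier coefficients. So Lemma 3.7 and (3.7) show that the pair $y^{l+1},\Phi_\tau y^l$ has
$$\mathsf D\lesssim\tau\delta Y_l^5,\qquad\mathsf A\lesssim\tau\varepsilon^2\delta Y_l^5.$$
The triangle inequality and (3.6) yield, for $l<n$,
$$\mathsf N_{l+1}\le e^{C\varepsilon^3\tau}\mathsf N_l+C\tau\delta Y_l^5,\qquad\mathsf D_{l+1}\le\mathsf D_l+C\tau\big(\varepsilon^3\mathsf N_l+\delta Y_l^5\big).$$
Initially $\mathsf D_0\lesssim\delta$ and $\mathsf N_0\lesssim\delta/\varepsilon$. Sum the first recursion and insert the result in the second. We get
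$$\mathsf N_n\lesssim\delta(\varepsilon^{-1}+t_n)e^{C_2\varepsilon^3t_n},\qquad\mathsf D_n\lesssim\delta(1+t_n)e^{C_2\varepsilon^3t_n}, \tag{3.10}$$
with constants independent of $C_0$ and $c_0$.

Take $C_0\ge C_2$ large, and then $c_0$ small. Then $\|y^n-y(t_n)\|_1\lesssim\mathcal B_n\le c_0$, which closes the induction. Taking real parts gives the error bound, and Sobolev embedding gives the $l^\infty$ bound. ∎

## 4. Sharpness of the error bounds

### 4.1. The proof of Theorem 3.2

For fixed $k$, (2.6) gives
$$\nu_k^2=\omega_k^2-\tfrac1{12}h^2\mu_k^4+\tfrac1{12}\tau^2\chi_k+O(\delta^2).$$
Here $\chi_k$ is $-5\omega_k^4$ for CNFD and SIFD2, $\omega_k^4-6\omega_k^2$ for SIFD1, and $\omega_k^4$ for LFFD. In each case $\chi_0\ne0$, and $\chi_k/\mu_k^4$ is strictly monotone in $|k|\ge1$. So the vectors $(\mu_k^4,\chi_k)$ for two different values of $|k|$ are linearly independent. Consequently, one of two fixed indices $k$ with $y_k(0)\ne0$ satisfies $|\nu_k-\omega_k|\asymp\delta$.

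Let $\theta>0$ be small, and choose $t_n$ within $\tau$ of $\theta\min(T,1/\delta)$. Choosing $c$ and $C$ after $\theta$, we may assume that $1/t_n+\varepsilon^2\le\theta$. Then (3.9) and (3.10) hold up to time $t_n+4\le T$, with bounded exponentials. By (3.5), $w(t)=W(y(t))$ satisfies $|w_k(t)|\gtrsim1$ on this interval.

Consider $r_l=W(y^l)_k/w_k(t_l)$. By (3.5), following both states along the exact flow for one step changes this ratio by $O(\tau\varepsilon^3\mathsf N_l)$. With Lemma 3.7,
$$r_{l+1}=e^{-i\tau(\nu_k-\omega_k)}r_l+O\big(\tau\varepsilon^3\mathsf N_l+\tau\varepsilon^2\delta\big),\qquad r_0=1+O(\delta).$$
Therefore
$$|r_n-e^{-it_n(\nu_k-\omega_k)}|\lesssim\delta t_n\big(t_n^{-1}+\varepsilon^2+\varepsilon^3t_n\big)\lesssim\theta\,\delta t_n.$$
For small $\theta$ this gives $|r_n-1|\gtrsim\delta t_n$.

Put $\mathsf e^l=y^l-y(t_l)$. Since $W-\mathrm{id}$ has Lipschitz constant $O(\varepsilon^2)$, we get $|\mathsf e^n_k|\gtrsim\delta t_n$. For $\xi=t_l-t_n\in[0,4]$, Lemma 3.7 and Duhamel's formula give
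$$(\operatorname{Re}\mathsf e^l)_k=\tfrac12\big(e^{-i\omega_k\xi}\mathsf e^n_k+e^{i\omega_k\xi}\,\overline{\mathsf e^n_{-k}}\big)+O(\delta+\varepsilon^2\delta t_n).$$
For some such $l$ the two terms have the same phase up to $O(\tau)$. Then $\|u^l-u(t_l)\|_0\gtrsim\delta t_n$. Finally $\|(1-I_M)u(t_l)\|_0\lesssim h^2$ by Lemma 3.6, so $\|e^l\|_{l^2}\gtrsim\delta t_n$. ∎

### 4.2. An instability with rate $\varepsilon^3$

Write $\check f(x)=f(-x)$ and $f^o=f-\check f$. The maps $F$, $B$, $Q$, $R$ and $y\mapsto V(y)y$ commute with this reflection. Put
$$y_*=\cos\kappa x+\cos2\kappa x,\qquad\mathcal M(y)=y_1^2\,y_{-2}\,\overline{y_{-1}}^{\,2}\,\overline{y_2}.$$
The monomial $\mathcal M$ is resonant for every $L$, and $\mathcal M(\check y)=\overline{\mathcal M(y)}$.

**Lemma 4.1.** The coefficient of $\overline{\mathcal M}$ in $\overline{y_1}Q_1(y)$ is $-9/(16\omega_1)$. The coefficient of $\mathcal M$ in $\overline{y_2}Q_2(y)$ is $-9/(32\omega_2)$.

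*Proof.* A term of $Q_k$ arises by replacing one factor $y^\sigma$ in $B_k$ by $\sigma F^\sigma$. This splits the six factors of the monomial into two triples, one coming from $F$ and one containing $\overline{y_k}$.

Let the first triple have total index $l=\sum\sigma_ik_i$ and total frequency $\varpi=\sum\sigma_i\omega_{k_i}$. The divisor in $B_k$ is then $\varpi-\sigma\omega_l$. Summing over the three slots and over $\sigma$ gives
$$\frac{3}{64\,\omega_k\omega_l}\Big(\frac1{\varpi-\omega_l}-\frac1{\varpi+\omega_l}\Big)=-\frac3{32\,\omega_k}\cdot\frac1{\omega_l^2-\varpi^2}.$$
The last denominator is the same for both triples, and it is unchanged by conjugation. The ten splittings of $\mathcal M$ are as follows.

| one triple | number of splittings | $\omega_l^2-\varpi^2$ |
|---|---|---|
| $y_1y_1y_{-2}$ | 1 | $-4(1+2\kappa^2+\omega_1\omega_2)$ |
| $y_1y_1\overline{y_2}$ | 1 | $-4(1+2\kappa^2-\omega_1\omega_2)$ |
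| $y_1y_1\overline{y_{-1}}$ or $y_1y_{-2}\overline{y_2}$ | 4 | $8\kappa^2$ |
| $y_1y_{-2}\overline{y_{-1}}$ | 4 | $-4\kappa^2$ |

Since $(1+2\kappa^2)^2-\omega_1^2\omega_2^2=-\kappa^2$, no denominator vanishes. In particular, the terms of $B_k$ involved are nontrivial. The reciprocals add up to
$$\frac{1+2\kappa^2}{2\kappa^2}+\frac1{2\kappa^2}-\frac1{\kappa^2}=1.$$
Each splitting corresponds to $3!\,2!=12$ orderings of the five factors of $Q_k$. We divide by the number of permutations of equal factors, which is $2$ for $k=1$ and $4$ for $k=2$. ∎

**Proposition 4.2.** There are $\eta,c,C>0$, depending only on $L$, with the following property. Let $\varepsilon\le c$ and $e^{-c/\varepsilon}\le\zeta\le\varepsilon^2$. Let $y$ be continuous in $H^2$ and Lipschitz in $H^1$ on $[0,\varepsilon^{-4}]$, and suppose that
$$i\dot y=\Lambda y+\varepsilon^2F(y)+\rho,\qquad\|\rho\|_1\le\varepsilon^5,\qquad\|\rho^o\|_1\le\varepsilon^5(\|y^o\|_1+\zeta), \tag{4.1}$$
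$$\|y(0)-y_*\|_1\le\eta,\qquad\|y(0)^o-2i\zeta\sin\kappa x\|_1\le\eta\zeta. \tag{4.2}$$
Then $\|(\operatorname{Re}y(t))^o\|_0\ge c$ for some $t\le C\varepsilon^{-3}\ln(1/\zeta)$.

*Proof.* We choose $\eta$ small and then $c\le\eta^2$. Implicit constants do not depend on $\eta$. The energy changes at rate $O(\varepsilon^5)$, so $\|y\|_1\lesssim1$.

Let $\Pi$ be the projection on the modes $\pm1,\pm2$. With $w=W(y)$, put
$$a_1=\|\Pi w^o\|_1,\qquad a_2=\|(1-\Pi)w^o\|_1,\qquad a=a_1+a_2+\zeta.$$
Equations (3.4) and (3.5) acquire a forcing $\tilde\rho$ with $\|\tilde\rho\|_1\lesssim\varepsilon^5$ and $\|\tilde\rho^o\|_1\lesssim\varepsilon^5a$. The whole remainder in (3.5) is thus $O(\varepsilon^4)$, with odd part $O(\varepsilon^4a)$. We work on $t\le\eta\varepsilon^{-4}$, where consequently
$$|w_{\pm1}|,\ |w_{\pm2}|=\tfrac12+O(\eta),\qquad\|(1-\Pi)w\|_1\lesssim\eta.$$

*Step 1: phases.* A prime denotes the derivative in $T=\varepsilon^3t$. Define
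$$P_k=\frac{|w_k|^2-|w_{-k}|^2}{\varepsilon},\qquad p=\frac38\Big(\frac{2P_1}{\omega_1}-\frac{P_2}{\omega_2}\Big),\qquad q=\operatorname{Im}\mathcal M(w).$$
We have $V_k(w)-V_{-k}(w)=-3\varepsilon P_k/(8\omega_k)$. Subtracting the equations for $k$ and $-k$ gives
$$|P_k'|\lesssim a,\qquad a_1'\le C(|P_1|+|P_2|+\varepsilon a),\qquad a_2'\le C\big(\eta\sup_k|P_k|+\varepsilon a\big). \tag{4.3}$$
The diagonal part of (3.5) contributes $ip\mathcal M$ to $\mathcal M(w)'$. Since $q$ is odd under reflection, the remainder contributes $O(\varepsilon a)$ to $q'$. Also $\mathcal M(w)=2^{-6}+O(\eta+a)$. Hence
$$q'=2^{-6}p+O\big((\eta+a)|p|+\varepsilon a\big). \tag{4.4}$$

*Step 2: actions.* Let $k\in\{1,2\}$ and $H_k(y)=\overline{y_k}Q_k(y)+V_k(y)y_k\overline{B_k(y)}$. By (3.4),
$$P_k'=2\operatorname{Im}\big(H_k(y)-H_k(\check y)\big)+O(\varepsilon a).$$
The polynomial $H_k(y)-H_k(\Pi y)$ vanishes when $(1-\Pi)y=0$. So replacing $y$ by $\Pi y$ in this formula costs $O(\eta a+a_2)$.

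Now $H_k(\Pi y)$ is a finite real combination of sextic monomials of total index zero. For such a monomial $\mathfrak m$, let $n_l$ be the exponent of $y_l$ minus that of $\overline{y_l}$. Its frequency is
$$\varpi=(n_1+n_{-1})\omega_1+(n_2+n_{-2})\omega_2.$$

If $\varpi\ne0$, then $\mathfrak m^o=\mathfrak m(y)-\mathfrak m(\check y)$ satisfies $\dot{\mathfrak m}^o=-i\varpi\mathfrak m^o+O(\varepsilon^2a)$. Such a term is removed by adding a correction of size $O(\varepsilon^3a)$ to $P_k$.

Suppose that $\varpi=0$. The two brackets in $\varpi$ have an even sum, and their moduli add up to at most $6$. Since $1<\omega_2/\omega_1<2$, both brackets vanish. The total index being zero, we get $n_1=-2n_2$. So $\mathfrak m$ is $\mathcal M$, $\overline{\mathcal M}$, or a product of factors $|y_l|^2$.

Products of the last kind are real and do not contribute. Every monomial of $V_ky_k\overline{B_k}$ contains a factor $|y_l|^2$, so it is neither $\mathcal M$ nor $\overline{\mathcal M}$. Lemma 4.1 therefore yields $\tilde P_k=P_k+O(\varepsilon^3a)$ with
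$$\tilde P_1'=\frac{9}{4\omega_1}q+O(\eta a+a_2),\qquad\tilde P_2'=-\frac9{8\omega_2}q+O(\eta a+a_2). \tag{4.5}$$

*Step 3: growth.* Let $\tilde p$ be $p$ with $\tilde P_k$ in place of $P_k$. Then
$$\tilde p'=b_0q+O(\eta a+a_2),\qquad b_0=\tfrac{27}{64}\big(4\omega_1^{-2}+\omega_2^{-2}\big)>0.$$
Put $\lambda_0=\sqrt{b_0}/8$ and $X_\pm=q\pm\tilde p/(8\sqrt{b_0})$, and write $X=X_+$. By (4.4),
$$X_\pm'=\pm\lambda_0X_\pm+O(\mathcal R),\qquad\mathcal R=\eta a+a_2+(\eta+a)|p|.$$

By (4.2), $a(0)\lesssim\zeta$ and $P_1(0)=(1+O(\eta))\zeta/\varepsilon$, while $P_k(0)=O(\eta\zeta/\varepsilon)$ for $k\ne\pm1$. Hence
$$X(0)\asymp\zeta/\varepsilon\le\eta^2,\qquad|X_-(0)|\lesssim X(0),\qquad\mathcal R(0)\lesssim\eta X(0).$$

Consider the maximal interval on which $\mathcal R\le\eta^{1/2}X$, $X\le\eta$ and $t\le\eta\varepsilon^{-4}$. There $X'\ge\lambda_0X/2$, so $X$ increases and $\int_0^TX\lesssim X(T)$. It follows that
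$$|X_-|\lesssim X(0)+\eta^{1/2}X,\qquad|q|\lesssim X. \tag{4.6}$$
Also $\varepsilon a+a_2\le X$. Integrating (4.5) gives $|P_1|+|P_2|\lesssim X$. Then (4.3) gives, in turn,
$$a\lesssim X,\qquad\sup_k|P_k|\lesssim X,\qquad a_2\lesssim\eta X.$$
Thus $\mathcal R\lesssim\eta X$, which improves the first condition when $\eta$ is small. So $X$ reaches $\eta$ at a time $t\lesssim\varepsilon^{-3}\ln(1/\zeta)$. This time is less than $\eta\varepsilon^{-4}$ when $c$ is small.

At that time (4.6) gives $q\ge\eta/4$. Since $|q|\lesssim a_1$, we have $|y_k^o|\gtrsim\eta$ for $k=1$ or $k=2$. During the next $\pi$ units of time, $y_k^o$ rotates with frequency $\omega_k\ge1$, up to an error $O(\varepsilon^2)$. As $(\operatorname{Re}y)^o_k=i\operatorname{Im}y_k^o$, the claim follows. ∎

### 4.3. The proof of Theorem 3.3

Place the origin at $a+L/4$, so that the grid is $-L/4+h\mathbb Z$. Let $M_1<M_2<\cdots$ be powers of $5$, each sufficiently large in terms of its index and its predecessors. Put $h_l=L/M_l$ and
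$$\phi=y_*,\qquad\gamma=\omega_1\sum_{l\ge1}M_l^{-l}\cos\big((M_l+1)\kappa x\big).$$
These data are smooth and even. So the exact solution is even for all time.

Fix $M=M_l$. We write $C_l$ for constants that depend only on $L$, $l$ and $M_1,\dots,M_{l-1}$. For $l'\ge l$, $M_{l'}$ is a multiple of $M$ and $M_{l'}\equiv1\pmod4$. Therefore $\cos((M_{l'}+1)\kappa x)=\sin\kappa x$ on the grid, and
$$I_M\gamma=\gamma^{(l)}+\omega_1\zeta\sin\kappa x,\qquad M^{-l}\le\zeta\le2M^{-l}.$$
Here $\gamma^{(l)}$ is the sum of the terms with index less than $l$. For large $M_l$ we have $\varepsilon\le c$ and $e^{-c/\varepsilon}\le\zeta\le\varepsilon^2$.

Let $\mathsf y(t)$ be piecewise linear with $\mathsf y(t_n-\tau)=v^n$. By (2.9),
$$\|v^1-y_*\|_1\le\omega_1\sum_{l'}M_{l'}^{-l'}+C_lh,\qquad(v^1)^o=2i\zeta(1+O(h))\sin\kappa x.$$
So (4.2) holds if $M_1$ is large.

We verify (4.1) for as long as $t\le\varepsilon^{-4}$ and $\|v^n\|_1\le K$, where $K$ is a large constant depending on $L$. Under (4.1) the energy changes by $O(\varepsilon)$, so the bound $\|v^n\|_1\le K$ persists by induction.

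*Regularity.* By (2.8) and Lemma 2.1, $\|v^{n+1}\|_s\le\|v^n\|_s+C\tau\varepsilon^2\|v^n\|_{s-1}$ for $s\ge2$. Induction on $s$, up to an exponent depending only on $l$, gives
$$\|v^n\|_s\le C_l\varepsilon^{-2s}\le C_lh^{-s/16}.$$
Let $\alpha^n=\varepsilon^2e^{-i\tau\nu}m(I_M-1)f^n$ be the aliasing term. We use
$$\|\alpha^n\|_2\lesssim h^{s-2}\|v^n\|_s,\qquad\|f\|_3\le h^{-1/2}\|f\|_1+h^{(s-3)/4}\|f\|_s.$$
With $s$ large in terms of $l$, these give
$$\|\alpha^n\|_2\le h^{l+1},\qquad\|(v^n)^o\|_3\le h^{-1/2}\|(v^n)^o\|_1+h^{l+1}. \tag{4.7}$$

*Residual.* On the step from $v^n$ to $v^{n+1}$, (2.8) gives
$$\begin{aligned}\rho={}&\big(\tfrac i\tau(e^{-i\tau\nu}-1)-\Lambda\big)v^n+\varepsilon^2\big(e^{-i\tau\nu}m-\Lambda^{-1}\big)f^n\\&+\Lambda(v^n-\mathsf y)+\varepsilon^2\Lambda^{-1}\big(f^n-(\operatorname{Re}\mathsf y)^3\big)+\alpha^n.\end{aligned}$$
By (2.7), the first two multipliers have symbols $O(h\omega_k^2)$ and $O(h)$. Every term except $\alpha^n$ is formed by operations that commute with the reflection.

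Put $\Gamma=1+\|v^n\|_3+\|v^{n+1}\|_3$, so that $\Gamma\le C_lh^{-3/16}$, and put
$$\Gamma^o=\|(v^n)^o\|_3+\|(v^{n+1})^o\|_3+h^{l+1}.$$
The differences $v^{n+1}-v^n$ and $u^{n-1}-u^n$ are $O(h\Gamma)$ in $H^2$, and their odd parts are $O(h\Gamma^o)$. The function $f^n-(\operatorname{Re}\mathsf y)^3$ is a sum of products that each contain such a difference or its real part. Hence
$$\|\rho\|_1\lesssim h\Gamma,\qquad\|\rho^o\|_1\lesssim h\Gamma\,\Gamma^o+h^{l+1}.$$

By (4.7), $\Gamma^o\lesssim h^{-1/2}(\|\mathsf y^o\|_1+h\Gamma^o)+h^{l+1}$, and the middle term can be absorbed. We arrive at
$$\|\rho\|_1\le C_lh^{13/16},\qquad\|\rho^o\|_1\le C_l\big(h^{5/16}\|\mathsf y^o\|_1+h^{l+1}\big).$$
Since $\varepsilon^5\ge h^{5/32}$ and $\zeta\ge(h/L)^l$, this gives (4.1) for large $M_l$.

*Conclusion.* Apply Proposition 4.2 and pass to the nearest time step, using $\|\dot{\mathsf y}\|_0\lesssim1$. We obtain $\|(u^n)^o\|_0\gtrsim1$ at some time
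$$t_n\le C\varepsilon^{-3}\,l\ln M_l\le\varepsilon^{-3}|\ln h|^2.$$
The exact solution is even, and $\|(1-I_M)u\|_0\lesssim h$ by energy conservation. Therefore $\|e^n\|_{l^2}\gtrsim1$, with a constant independent of $l$. ∎

### 4.4. The proof of Theorem 3.4

**The case $d=1$.** Place the origin at $a+h/4$. Put $\zeta=\varepsilon^2M^{-s}$, $\phi=y_*$ and
$$\gamma'=\omega_1\zeta\cos\big((M+1)\kappa x\big),\qquad\gamma''=\omega_1\zeta\sin\kappa x.$$
These data agree on the grid. The first solution is even, and Proposition 4.2 applies to the second with $\rho=0$. Both are bounded in the energy space. So passing to the grid and to the nearest $t_n$ changes their $L^2$ distance by $O(h+\tau)$.

**The cases $d=2,3$.** Taking data independent of $x_3$, we may assume $d=2$. We use the same notation with $k\in\mathbb Z^2$, and place the origin at a grid point. Let
$$\mathbf a=(1,1),\quad\mathbf b=(1,-1),\quad\omega=\omega_{\mathbf a}=\omega_{\mathbf b},\quad\mathsf c_k=\cos(\mu_k\cdot x).$$
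Put $\zeta=M^{-s}$, $\phi=\mathsf c_{\mathbf a}$ and
$$\gamma'=\omega\zeta\,\mathsf c_{\mathbf b+(M,0)},\qquad\gamma''=\omega\zeta\,\mathsf c_{\mathbf b}.$$
These data agree on the grid. The first solution has spectrum in $\{k_1-k_2\in(M+2)\mathbb Z\}$, so its coefficient at $\mathbf b$ is always zero. We show that this coefficient becomes of order one for the second solution.

The second solution is even, and its spectrum consists of indices with both components odd. Write $y=y^\parallel+z$, where $y^\parallel$ contains the modes in $\mathbb Z\mathbf a$. Section 3.2 applies to $y^\parallel$ as a function of one variable. Put
$$\chi=\frac3{32\omega},\qquad\alpha=(\omega+3\chi\varepsilon^2)t,\qquad y_\circ=e^{-i\alpha}\mathsf c_{\mathbf a}.$$
Then $y_\circ$ solves (3.5) with $R=0$.

Fix a small $\eta$, and take $\varepsilon$ small in terms of $\eta$. Suppose that $\|y^\parallel-y_\circ\|_2\le\eta$ and $\|z\|_2\lesssim\eta$. Since $H^2$ is an algebra, up to an error $O(\varepsilon^2\eta\|z\|_2)$ in $H^2$ we have
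$$i\dot z_k=\omega_kz_k+\frac{3\varepsilon^2}{32\omega_k}\sum_{|j|,|l|\le1}(2-|j|)(2-|l|)\,e^{2il\alpha}\big(z_{k'}+\overline{z_{k'}}\big),\qquad k'=k+2j\mathbf a.$$
For $\omega_k>1/\eta$ the sum can be included in the error.

Finitely many terms remain, with relative frequencies $\omega_k\mp\omega_{k'}+2l\omega$. Those with nonzero frequency are removed by a substitution $\tilde z=z+O_\eta(\varepsilon^2\|z\|_2)$, at the cost of an error $O_\eta(\varepsilon^4\|z\|_2)$.

Since $|\omega_k-\omega_{k'}|<2\omega$, a term in $z_{k'}$ is resonant only if $l=0$ and $\omega_k=\omega_{k'}$. On the spectrum of $z$ we have $\omega_k\ge\omega$, with equality only at $\pm\mathbf b$. So a term in $\overline{z_{k'}}$ is resonant only if $l=-1$ and $k=k'=\pm\mathbf b$.

Let $Z=e^{i\alpha}\tilde z_{\mathbf b}$, and let $z^r$ be the part of $\tilde z$ outside the modes $\pm\mathbf b$. Up to the same error,
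$$i\dot Z=\varepsilon^2\chi(Z+2\overline Z).$$
The resonant terms for $z^r$ form a real symmetric matrix that commutes with $\Lambda$. Put $X_\pm=\operatorname{Im}Z\mp\sqrt3\operatorname{Re}Z$ and $X=X_+$. In the time $T=\varepsilon^2t$,
$$X_\pm'=\pm\sqrt3\chi X_\pm+O(\eta\|z\|_2),\qquad\|z^r\|_2'\le C\eta\|z\|_2.$$
Initially $X_\pm=\zeta/2$ and $z^r=0$, up to errors $O_\eta(\varepsilon^2\zeta)$.

Consider the maximal interval on which
$$|X_-|+\|z^r\|_2\le2X,\qquad\|y^\parallel-y_\circ\|_2\le\eta,\qquad X\le\eta,\qquad t\le\eta\varepsilon^{-3}.$$
There $\|z\|_2\asymp X$ and $X'\ge\chi X$. Hence $|X_-|+\|z^r\|_2\le\frac54X(0)+C\eta X<2X$.

The function $y^\parallel$ solves the one-dimensional equation with a forcing $O(\varepsilon^2X^2)$ in $H^2$, whose time integral is $O(X^2)$. Apply the computation in Lemma 3.6 to $W(y^\parallel)$ and $y_\circ$. It gives $\mathsf A\lesssim\varepsilon^2+\varepsilon^4t+X^2$, and then
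$$\|y^\parallel-y_\circ\|_2\lesssim\varepsilon^2+\varepsilon^4t+X^2+\varepsilon^2\!\int_0^t\!\mathsf A\lesssim\varepsilon+\varepsilon^6t^2+X^2\lesssim\eta^2.$$
So the first two conditions improve. Thus $X$ reaches $\eta$ at a time $t\lesssim\varepsilon^{-2}\ln M$, which is less than $\eta\varepsilon^{-3}$ when $c$ is small. Within $\pi$ further units of time, $|u_{\mathbf b}|=|\operatorname{Re}y_{\mathbf b}|\gtrsim\eta$.

It remains to pass to the grid. For both solutions, energy conservation and $\|u\|_{L^\infty}\lesssim\|u\|_1^{3/4}\|u\|_2^{1/4}$ give $\|u^3\|_1\lesssim\|u\|_2^{1/2}$. By Duhamel's formula,
$$\|y(t)\|_2\lesssim(1+\varepsilon^2t)^2\lesssim\ln^2M.$$
So passing to the grid and to the nearest $t_n$ costs $O(M^{-2}\ln^2M+\tau)$. ∎

## 5. Extension to an oscillatory NKGE

With $s=\varepsilon^\beta t$ and $v(x,s)=u(x,t)$, the one-dimensional equation becomes
$$\varepsilon^{2\beta}\partial_{ss}v-\partial_{xx}v+v+\varepsilon^2v^3=0,\qquad v(\cdot,0)=\phi,\quad\partial_sv(\cdot,0)=\varepsilon^{-\beta}\gamma.$$
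The FDTD methods for this problem with time step $\Delta s$ are (2.1)–(2.2) with $\tau=\varepsilon^{-\beta}\Delta s$. Theorem 3.1 therefore gives the following result.

**Corollary 5.1.** Let $(\phi,\gamma)\in H^4\times H^3$, $T_0>0$ and $0\le\beta\le3$. For SIFD1 and LFFD assume $\Delta s\le\theta_0\varepsilon^\beta h$. There is $c>0$ such that, for $0<\varepsilon\le1$, $h\le c\varepsilon^{\beta/2}$ and $\Delta s\le c\varepsilon^{3\beta/2}$,
$$\|e^n\|_{l^2}+\|\delta_x^+e^n\|_{l^2}\lesssim h^2\varepsilon^{-\beta}+(\Delta s)^2\varepsilon^{-3\beta},\qquad n\Delta s\le T_0.$$

By Theorem 3.2 this meshing strategy is necessary. By Theorem 3.3 the estimate is false for $\beta>3$.

## 6. Conclusion

In one dimension, the four FDTD methods satisfy the error bound $(h^2+\tau^2)\varepsilon^{-\beta}$ up to time $\varepsilon^{-\beta}$ for all smooth data exactly when $\beta\le3$, and the bound is attained. For $3<\beta\le4$, a mesh size exponentially small in $\varepsilon^{3-\beta}$ is necessary and sufficient for accuracy uniformly over bounded sets of data. In two and three dimensions, the corresponding barrier already appears beyond $\beta=2$.

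These negative results concern the worst case. We have not determined whether generic data can be followed for longer, and for $d\ge2$ our examples depend on the grid.

## References

1. C. Abou Khalil and J. Bernier, Almost conservation of the harmonic actions for fully discretized nonlinear Klein–Gordon equations at low regularity, arXiv:2406.12363.
2. W. Bao, Y. Cai and Y. Feng, Improved uniform error bounds on time-splitting methods for long-time dynamics of the nonlinear Klein–Gordon equation with weak nonlinearity, SIAM J. Numer. Anal. 60 (2022), 1962–1984.
3. W. Bao, Y. Feng and C. Su, Uniform error bounds of a time-splitting spectral method for the long-time dynamics of the nonlinear Klein–Gordon equation with weak nonlinearity, arXiv:2001.10868.
4. W. Bao, Y. Feng and W. Yi, Long time error analysis of finite difference time domain methods for the nonlinear Klein–Gordon equation with weak nonlinearity, Commun. Comput. Phys. 26 (2019), 1307–1334.
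5. J. Bernier and B. Grébert, Birkhoff normal forms for Hamiltonian PDEs in their energy space, arXiv:2102.09852.
6. A. I. Bobenko and S. B. Kuksin, The nonlinear Klein–Gordon equation on an interval as a perturbed sine-Gordon equation, Comment. Math. Helv. 70 (1995), 63–112.
7. B. Choi, Long-time continuum limits for twisted Schrödinger lattices, arXiv:2609.34081.
8. D. Cohen, E. Hairer and C. Lubich, Conservation of energy, momentum and actions in numerical discretizations of non-linear wave equations, Numer. Math. 110 (2008), 113–143.
9. J.-M. Delort and J. Szeftel, Long-time existence for small data nonlinear Klein–Gordon equations on tori and spheres, Int. Math. Res. Not. (2004), no. 37, 1897–1966.
10. P. Dorey, Exact S-matrices, arXiv:hep-th/9810026.
11. E. Faou, B. Grébert and E. Paturel, Birkhoff normal form and splitting methods for semi linear Hamiltonian PDEs. Part II: Abstract splitting, arXiv:0811.4081.
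12. Y. Feng, Long time error analysis of the fourth-order compact finite difference methods for the nonlinear Klein–Gordon equation with weak nonlinearity, arXiv:2003.03951.
13. Y. Feng and Y. Wu, Temporal error growth of Strang splitting method for the periodic cubic NLS, arXiv:2609.15912.
14. Y. Feng and W. Yi, Uniform error bounds of an exponential wave integrator for the long-time dynamics of the nonlinear Klein–Gordon equation, arXiv:2003.11785.
15. B. Grébert and L. Thomann, Resonant dynamics for the quintic non linear Schrödinger equation, arXiv:1111.6827.
16. E. Hairer, C. Lubich and G. Wanner, *Geometric Numerical Integration*, 2nd ed., Springer, 2006.
17. J. Pöschel, Quasi-periodic solutions for a nonlinear wave equation, Comment. Math. Helv. 71 (1996), 269–296.
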